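\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4,parskip,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\rr}{\mathfrak{r}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Hilbert modular forms, K3 surfaces and Calabi--Yau varieties}
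\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elkies and Sch\"utt attached a K3 surface over $\Q$ to each known newform of weight 3 with rational eigenvalues. We extend their theorem to Hilbert newforms over all totally real fields, and we decide when it holds over CM fields. We also realize CM newforms of arbitrary weight with rational eigenvalues in smooth Calabi--Yau varieties over $\Q$, provided that the CM field has cyclic principal genus and at most 18 ramified primes.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Eichler and Shimura, a newform of weight 2 with rational eigenvalues belongs to an elliptic curve over $\Q$. Mazur and van Straten asked whether, in the same way, a newform of weight $n+1$ with rational eigenvalues belongs to a Calabi--Yau $n$-fold over $\Q$ (cf.~\cite[Question 7.1]{HKS}). In weight 3 this asks for a converse to Livn\'e's theorem that K3 surfaces of Picard number 20 over $\Q$ are modular \cite{Liv}.

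Elkies and Sch\"utt \cite{ES} proved this converse under the extended Riemann Hypothesis. The forms in question have complex multiplication (CM) by fields whose class group is killed by 2, and they found equations for a surface for each of the 65 known fields. The hypothesis serves only to exclude a 66th field, so the zero-free half-planes announced in 2026 \cite{OAI,CT} remove it at once. We go beyond this in two directions, the ground field and the weight.

\begin{Theorem}\label{thm}
Let $F$ be any totally real number field. Every Hilbert newform of parallel weight $3$ over $F$ with rational eigenvalues is associated to a K3 surface over $F$. Up to isomorphism over $\C$, the same $268$ surfaces suffice for all $F$.

If $F$ is a CM field, then a newform of weight $3$ over $F$ with rational eigenvalues is associated to a K3 surface over $F$ if and only if its nebentypus is nontrivial.
\end{Theorem}

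The number 268 is optimal. Trivial nebentypus does occur over CM fields, and over general number fields the criterion is false (Section \ref{s:obs}).

The proof uses one very recent result:
\begin{equation}\tag{Z}\label{Z}
\text{\emph{no Dirichlet $L$-function has a zero with $\operatorname{Re}s>31/32$.}}
\end{equation}
It is contained in each of the preprints \cite{OAI} and \cite{CT}. These have not been refereed, and we have not checked them. Without \eqref{Z}, our proof gives Theorem \ref{thm} for all forms except those with CM by one hypothetical imaginary quadratic field, the same for every $F$.

We return to $\Q$ and let the weight vary. Newforms of odd weight with rational eigenvalues always have CM \cite{Rib}. Cynk and Hulek \cite{CH} gave a Kummer construction which applies to CM fields of class number one. Cynk and Sch\"utt \cite{CS} treated class number three in weight 4 by Weil restriction, and observed that in dimension four the crepant resolutions need not descend. Paranjape and Ramakrishnan \cite{PR} realized CM forms of every weight, but only after extending the ground field. The next theorem is independent of \eqref{Z}.

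\begin{Theorem}\label{thm2}
Let $f$ be a classical newform of weight $n+1\geq2$ with rational eigenvalues and CM by $K$. Let $C$ be the class group of $K$, let $C^2$ be its subgroup of squares, and let $t$ be the number of primes ramified in $K$. Assume that
\[
\text{\rm(a)}\quad |C| \text{ divides } n,\qquad\text{or}\qquad \text{\rm(b)}\quad t\leq18 \text{ and } 2|C^2| \text{ divides } n.
\]
Then $f$ is associated to a Calabi--Yau $n$-fold over $\Q$ with at worst quotient singularities, simply connected if $n\geq 2$. It can be chosen smooth if the odd part of $C$ is cyclic.
\end{Theorem}

Since $n$ always kills $C$, there is a large class of fields for which every weight is covered.

\begin{Corollary}\label{cor}
Let $K$ have cyclic principal genus $C^2$ and $t\leq18$. Then every newform of any weight $n+1\geq2$ with rational eigenvalues and CM by $K$ is associated to a smooth projective Calabi--Yau $n$-fold over $\Q$. By \eqref{Z}, the condition on $t$ is automatic in weights up to $39000$.
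\end{Corollary}

This includes all fields with cyclic class group, as well as the 65 fields of \cite{ES}. It falls short of a full answer to the question of Mazur and van Straten. We say nothing about forms without CM, and some CM forms satisfy neither (a) nor (b). The first of these is the form of weight 4 for $\Q(\sqrt{-4027})$, with $C\cong(\Z/3)^2$, which was left open in \cite{CS}.

Section \ref{s:K3} reviews singular K3 surfaces. In Section \ref{s:CM} we show that the forms of Theorem \ref{thm} have CM by fields whose class group is killed by 4, and we deal with twisting. Section \ref{s:obs} collects the obstructions. Our main technique, in Section \ref{s:descent}, descends K3 surfaces by means of lattices; unlike \cite{ES}, it produces no equations. Section \ref{s:Weil} constructs Galois-equivariant crepant resolutions in all dimensions. The proofs are completed in Sections \ref{s:proof} and \ref{s:proof2}.

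\section{Singular K3 surfaces}\label{s:K3}

Number fields are subfields of $\Qbar\subset\C$. We write $G_F=\Gal(\Qbar/F)$, and Frobenius elements are geometric. Throughout, $K$ is an imaginary quadratic field with discriminant $d$, class group $C$, group of roots of unity $\mu_K$, and $t$ ramified primes. We identify $C$ with $\Gal(H/K)$, where $H$ is the Hilbert class field. Complex conjugation acts on this group by inversion. We let $H_2\subseteq H$ be the fixed field of $C[2]$.

A K3 surface $S$ is \emph{singular} if $\NS(S)$ has rank 20. Its transcendental lattice $T(S)$ is then an oriented even positive definite lattice $\left(\begin{smallmatrix}2a&b\\b&2c\end{smallmatrix}\right)$, and the discriminant of $S$ is $b^2-4ac$. If this equals $d$, the form $ax^2+bxy+cy^2$ defines a class in $C$.

\begin{Theorem}[Shioda--Inose \cite{SI}, Sch\"utt {\cite[\S\S5--6]{S-fields}}]\label{Thm:conj}
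For each $x\in C$ there is a unique singular K3 surface $S_x$ over $\Qbar$ of discriminant $d$ and class $x$. If $\sigma\in G_K$ has image $c\in C$, then $S_x^\sigma\cong S_{c^{-2}x}$. The complex conjugate of $S_x$ is $S_{x^{-1}}$.
\end{Theorem}

Here the identification of $C$ with $\Gal(H/K)$ is normalized so that the elliptic curves $E_x$ with CM by $\OO_K$ satisfy $E_x^\sigma\cong E_{c^{-1}x}$. See also \cite{Laf} for the resulting fields of moduli.

We also need varieties of higher dimension. A \emph{Calabi--Yau $n$-fold} is a geometrically integral normal projective variety $X$ with trivial canonical sheaf and $H^i(X,\OO_X)=0$ for $0<i<n$. For any projective $n$-fold $X$ with at worst quotient singularities and $h^{n,0}=1$, let $V(X)$ be the smallest rational Hodge substructure of $H^n(X(\C),\Q)$ containing $H^{n,0}$. Put $V_\ell(X)=V(X)\otimes\Q_\ell$. These spaces do not change on passing to a resolution. For a K3 surface, $V(X)=T(X)\otimes\Q$.

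We call a smooth such $X$ \emph{of type $K$} if there are an elliptic curve $E$ with CM by $K$ and an algebraic correspondence from $E^n$ to $X$ over $\Qbar$ which is nonzero on $H^{n,0}$. Products of varieties of type $K$ are of type $K$. A singular K3 surface is of type $K$ when $K$ is generated by a square root of its discriminant \cite{SI}.

For $L\supseteq K$, a \emph{Hecke character of type $n$} of $L$ is a homomorphism $\psi$ to $K^\times$ from the fractional ideals prime to some modulus $\mathfrak m$, such that $\psi((\alpha))=N_{L/K}(\alpha)^n$ for $\alpha\equiv1\bmod\mathfrak m$. Raising to a power shows that
\begin{equation}\label{eq:ideal}
\psi(\mathfrak A)\,\OO_K=N_{L/K}(\mathfrak A)^n .
\end{equation}
We write $\psi_\ell\colon G_L\to(K\otimes\Q_\ell)^\times$ for the character with $\psi_\ell(\Frob_\PP)=\psi(\PP)$. The next lemma is a standard piece of CM theory; we prove it in the form that we need.

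\begin{Lemma}\label{Lem:type}
Let $X$ be an $n$-fold of type $K$ over $F$, and let $L=FK$. Then $V(X)$ is a one-dimensional $K$-vector space, with $\alpha\in K$ acting on $H^{n,0}$ as the scalar $\alpha$. Each $\sigma\in G_F$ preserves $V_\ell(X)$ and is $\sigma|_K$-semilinear on it. There is a Hecke character $\beta$ of type $n$ of $L$ such that $G_L$ acts through $\beta_\ell$ for every $\ell$. If $n=2$, then for almost all primes $\p$ of $F$ inert in $L$,
\begin{equation}\label{eq:inert}
\det(x-\Frob_\p\mid V_\ell(X))=x^2-N\p^2 .
\end{equation}
\end{Lemma}

\emph{Proof:}
The group $(K^\times)^n$ acts on $H^*(E^n,\C)$ through pairwise distinct characters. Hence the algebra which it generates has a factor $K$ acting on $V(E^n)$ and killing the orthogonal complement. The given correspondence maps $V(E^n)$ isomorphically to $V(X)$, and its transpose gives an isomorphism back. Composing, we obtain for each $\alpha\in K$ an algebraic correspondence $[\alpha]$ on $X$ which acts as $\alpha$ on $V(X)$ and kills $V(X)^\perp\subset H^*(X)$.

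For $\sigma\in G_F$, the conjugate of $[1]$ is a self-adjoint algebraic idempotent of rank two which is the identity on $H^{n,0}$. So it is $[1]$. The conjugate of $[\alpha]$ acts on $H^{n,0}$ as $\sigma(\alpha)$, so it is $[\sigma(\alpha)]$. This proves semilinearity, and $G_L$ acts through a character $\beta_\ell$.

At a prime $\PP\nmid\ell$ of good reduction, the Lefschetz formula expresses $\Tr(\alpha\beta_\ell(\Frob_\PP))$, up to sign, as an intersection number. This is rational and independent of $\ell$ for all $\alpha\in K$. Hence $\beta_\ell(\Frob_\PP)$ lies in $K$ and is independent of $\ell$. On an open subgroup, $\beta_\ell$ is the $n$-th power of the character of $E$. So it differs by a character of finite order from any algebraic Hecke character of $L$ with infinity type $N_{L/K}^n$, and therefore comes from a Hecke character of type $n$.

If $n=2$, the cup product on $V(X)\cong K$ is a multiple of $\Tr(v\bar w)$. For inert $\p$ we have $\Frob_\p(v)=\gamma\bar v$ for some $\gamma$. As $\Frob_\p$ multiplies the cup product by $N\p^2$, we get $\gamma\bar\gamma=N\p^2$, and \eqref{eq:inert} follows. \qed

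\section{CM newforms}\label{s:CM}

A \emph{newform of weight $n+1\geq2$} over a number field $F$ is a unitary cuspidal automorphic representation $f$ of $\mathrm{GL}_2(\mathbb A_F)$ whose parameter at each infinite place restricts on $\C^\times$ to $(z/|z|)^n\oplus(z/|z|)^{-n}$. Over a totally real field these are the Hilbert newforms of parallel weight $n+1$. The \emph{nebentypus} is the central character $\varepsilon$. It has finite order and equals $\mathrm{sgn}^{n+1}$ at the real places. The Hecke polynomial at an unramified prime $\p$ is
\[
x^2-a_\p x+\varepsilon(\p)N\p^n ;
\]
its roots are $N\p^{n/2}$ times the Satake parameters. We say that $f$ has \emph{rational eigenvalues} if almost all these polynomials lie in $\Q[x]$, that is, if $T_\p$ and $T_{\p^2}$ have rational eigenvalues. It is \emph{associated} to an $n$-fold $X$ over $F$ if, for every $\ell$, the space $V_\ell(X)$ is $G_F$-stable and almost all $\Frob_\p$ have the Hecke polynomial as characteristic polynomial on it.

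Let $f$ have rational eigenvalues. Then $\varepsilon^2=1$, and strong multiplicity one gives
\begin{equation}\label{eq:self}
f\cong\bar f\cong f^\vee\cong f\otimes\varepsilon .
\end{equation}
The next lemma extends results of Ribet \cite{Rib} and Sch\"utt \cite{S-CM} for $F=\Q$.

\begin{Lemma}\label{Lem:CM}
Let $f$ have weight $n+1$ and rational eigenvalues. Suppose that $f\cong f\otimes\chi$, where $\chi$ is the character of a quadratic extension $L/F$ with involution $\tau$. Then $L=FK$ for an imaginary quadratic field $K$, and $f$ is induced from a Hecke character $\psi$ of type $n$ of $L$ with $\psi\circ\tau=\bar\psi$.
\end{Lemma}

In this situation we say that $f$ has \emph{CM by $K$}.

\emph{Proof:}
By \cite{LL}, $f$ is induced from a unitary Hecke character of $L$. Let $\psi$ be its product with $N^{n/2}$. The condition at infinity shows that $L$ is totally imaginary and that
\[
\psi((\alpha))=\prod_{\phi\in\Phi}\phi(\alpha)^n\qquad(\alpha\equiv1\bmod\mathfrak m),
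\]
where $\Phi\subset\Hom(L,\C)$ contains exactly one member of each pair $\{\phi,\bar\phi\}$ and of each pair $\{\phi,\phi\tau\}$.

Consider the primes $\PP$ of degree one over rational primes $p$ unramified in $L$, omitting finitely many. The numbers $\psi(\PP)$ and $\psi(\tau\PP)$ are the roots of a Hecke polynomial, so they have degree at most two over $\Q$. In the Galois closure of $L$, the ideals $\phi(\PP)$, $\phi\in\Hom(L,\C)$, are pairwise coprime, because their product $(p)$ is squarefree. Since $\psi(\PP)$ generates $\prod_{\phi\in\Phi}\phi(\PP)^n$, any element of $G_\Q$ fixing $\psi(\PP)$ stabilizes $\Phi$. Complex conjugation does not stabilize $\Phi$. Hence the stabilizer of $\Phi$ is $G_K$ for an imaginary quadratic field $K$, and $K=\Q(\psi(\PP))$ for all these $\PP$. In particular $\psi(\tau\PP)=\overline{\psi(\PP)}$.

As $G_K$ is not transitive on $\Hom(L,\C)$, we have $K\subseteq L$, and $\Phi$ is one of the two fibres of $\Hom(L,\C)\to\Hom(K,\C)$. Since $\tau$ exchanges these fibres, $K\not\subseteq F$. Replacing $\psi$ by $\psi\circ\tau$ if necessary, we may take $\Phi$ to be the fibre over the inclusion. Every ray class contains one of our primes, so $\psi$ has values in $K$ and $\psi\circ\tau=\bar\psi$. \qed

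For $F=\Q$, equation \eqref{eq:ideal} shows that $n$ kills $C$. Over a larger field it only says that $n$ kills the classes of norms. Theorem \ref{thm} rests on the fact that this still bounds the exponent of $C$.

\begin{Lemma}\label{Lem:four}
Let $f$ have weight $3$, rational eigenvalues and CM by $K$. Then $H_2\subseteq FK$. If $F$ is totally real or CM, then $C^4=1$.
\end{Lemma}

\emph{Proof:}
By \eqref{eq:ideal} and class field theory, $G_{FK}$ maps into $C[2]$. So $H_2\subseteq FK$. If $F$ is totally real or CM, then $FK$ is a CM field, and hence so is $H_2$. Thus complex conjugation is central in $\Gal(H_2/\Q)$. But it acts on $\Gal(H_2/K)=C/C[2]$ by inversion. So $C^2\subseteq C[2]$. \qed

\begin{Theorem}[Elsenhans--Kl\"uners--Nicolae {\cite[Thms.~1, 2]{EKN}}]\label{Thm:EKN}
There are $268$ imaginary quadratic fields with $C^4=1$ and $|d|\leq435435$, and at most one further field with $C^4=1$. There is none if $L(s,\chi_d)\neq0$ for $1-\frac1{4\log|d|}\leq s<1$ whenever $|d|>e^{11.2}$.
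\end{Theorem}

The last condition follows from \eqref{Z}. The product of the first seven primes is $510510$, so all 268 fields have $t\leq6$.

We now show that one variety with enough automorphisms accounts for all forms with a given CM field.

\begin{Proposition}\label{Prop:twist}
Let $f$, $\chi$ and $K$ be as in Lemma \ref{Lem:CM}. Assume that $F=\Q$, or that $n=2$ and $\chi=\varepsilon$. Let $X$ be an $n$-fold of type $K$ over $F$. Suppose that $\mu_K$ acts on $X_{\Qbar}$, compatibly with $G_F$, and that $\zeta\in\mu_K$ acts on $H^{n,0}$ as $\zeta$. Then $f$ is associated to the twist of $X$ by some class in $H^1(G_F,\mu_K)$.
\end{Proposition}

\emph{Proof:}
Let $\beta$ be as in Lemma \ref{Lem:type}. By \eqref{eq:ideal}, $\eta=\psi_\ell/\beta_\ell$ is a character $G_L\to\mu_K$ independent of $\ell$. For $\sigma\in G_F\setminus G_L$ and $g\in G_L$ we have $\eta(\sigma g\sigma^{-1})=\overline{\eta(g)}$, since this holds for both $\psi_\ell$ and $\beta_\ell$.

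We can choose $\sigma$ with $\eta(\sigma^2)=1$. If $F=\Q$, take complex conjugation. Otherwise take $\sigma=\Frob_\p$ for a sufficiently large inert prime $\p$. The Hecke polynomial at $\p$ is $x^2-\psi(\p\OO_L)$, so $\psi(\p\OO_L)=-\varepsilon(\p)N\p^2=N\p^2$. By \eqref{eq:inert} this is also $\beta(\p\OO_L)$.

It follows that $z(g)=z(g\sigma)=\eta(g)$, for $g\in G_L$, defines a cocycle $G_F\to\mu_K$. Twisting $X$ by $z^{\pm1}$ replaces $\beta$ by $\psi$. As $\sigma$ exchanges the two eigenlines of $K$ in $V_\ell\otimes\Qbar_\ell$, the Galois representation of the twist is induced from $\psi$. \qed

If $d<-4$, the hypothesis on $\mu_K$ just asks for an involution over $F$ acting as $-1$ on $H^{n,0}$.

\section{Obstructions}\label{s:obs}

This section shows that the hypotheses of Theorem \ref{thm} are needed.

\begin{Lemma}\label{Lem:neb}
A newform of weight $3$ which is associated to a K3 surface has nontrivial nebentypus.
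\end{Lemma}

\emph{Proof:}
The surface is singular, hence of some type $K$. If $K\subseteq F$, then by Lemma \ref{Lem:type} the Hecke polynomials are those of a sum of two Hecke characters. This contradicts cuspidality \cite{JS}. So there are infinitely many primes $\p$ inert in $FK$, and \eqref{eq:inert} gives $\varepsilon(\p)=-1$ for almost all of them. \qed

\begin{Example}
The space $S_3(\Gamma_0(12),\chi_{-4})$ has dimension two and is new \cite{CO}. A newform $g$ in it is a twist of the Steinberg representation at 3, with $a_3^2=-3$. So $g$ has no CM, and its coefficient field is $\Q(\sqrt{-3})$. The relation $\bar a_p=\chi_{-4}(p)a_p$ shows that $a_p\in\Q$ for $p\equiv1\bmod4$, and that $a_p^2\in\Q$ for $p\equiv3\bmod4$. Hence the base change of $g$ to $\Q(i)$ is a newform of weight 3 with rational eigenvalues and trivial nebentypus. It is associated to no K3 surface.
\end{Example}

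\begin{Example}\label{Ex:can}
Let $C\neq1$, and fix an odd prime $p_0\mid d$. By genus theory, each ideal with class in $C[2]$ can be written as $(\alpha)\rr$, where $\rr$ is a product of distinct ramified primes not above $p_0$. Here $\rr$ and $\pm\alpha$ are unique. For an ideal $\mathfrak A$ of $H_2$ put
\[
\psi(\mathfrak A)=\alpha^2N\rr,\qquad\text{where } N_{H_2/K}(\mathfrak A)=(\alpha)\rr .
\]
This is a Hecke character of type 2 which commutes with complex conjugation. It induces a newform of weight 3 over $H_2\cap\R$ with rational eigenvalues, CM by $K$ and nontrivial nebentypus.
\end{Example}

By the next proposition, this form is associated to no K3 surface once $t\geq22$. The proof refines the obstruction from the Galois action on the N\'eron--Severi lattice discussed in \cite[\S5]{ES}.

\begin{Proposition}\label{Prop:obs}
If there is a singular K3 surface $S$ of type $K$ over $H_2$, then $d$ has at most $20$ odd prime factors.
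\end{Proposition}

\emph{Proof:}
We may assume $d<-4$. Let $p\mid d$ be odd, with prime $\p$ of $K$ above it. The group $G_{H_2}$ acts on $V_p(S)(1)$ by elements of $K_\p$ of norm one. Their reduction modulo $\p$ is a character $\chi_p\colon G_{H_2}\to\{\pm1\}$.

Let $\PP\nmid d$ be a prime of good reduction, and write $N_{H_2/K}(\PP)=(\alpha)\rr$ with $\rr$ a product of ramified primes. By \eqref{eq:ideal}, $\Frob_\PP$ acts as $\pm\alpha/\bar\alpha$. Hence $\chi_p(\Frob_\PP)=\pm(-1)^{v_\p(\rr)}$, with a sign independent of $p$. Every class in $C[2]$ is the class of such a norm, so the $\chi_p$ are pairwise distinct.

The discriminant of $S$ is $d$ times a square. So the $p$-part of the discriminant group of $T(S)$ is nonzero, and $\chi_p$ is its only composition factor. This Galois module is also the $p$-part of the discriminant group of $\NS(S)$. Therefore $\chi_p$ factors through the finite image of $G_{H_2}$ in $O(\NS(S))$, and occurs in $\NS(S)^\vee\otimes\F_p$. Restrict to a Sylow 2-subgroup of this image. The $\chi_p$ remain distinct, and each occurs in $\NS(S)\otimes\Q$ because $p$ is odd. This space has dimension 20. \qed

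\section{Descent of singular K3 surfaces}\label{s:descent}

In this section $d<-4$, and $S$ is a singular K3 surface over $\Qbar$ of discriminant $d$. Let $A=\NS(S)^\vee/\NS(S)$, with its discriminant form. Up to the sign of the form, this is also the discriminant group of $T(S)$ \cite[Prop.~1.6.1]{Nik}. We shall descend $S$ by lifting $O(A)$ to a group of isometries of $\NS(S)$. The use of $A$ and the Torelli theorem to control models is in the spirit of Valloni \cite{Val}, who works over class fields of $K$.

\subsection{Lattices}
We first note that
\begin{equation}\label{eq:OA}
|O(A)|\leq2^t .
\end{equation}
For odd $p\mid d$ the $p$-part of $A$ is $\Z/p$, with isometries $\pm1$. For even $d$, the 2-part of $A$ is an orthogonal sum of cyclic groups with generators $x,y$. If $4\,\|\,d$, both have order 2, and $x+y$ is the only nonzero element of integral norm, so it is fixed. If $8\mid d$, they have orders 2 and 4, and comparing norms shows that an isometry fixes $x$ and sends $y$ to $\pm y$. This proves \eqref{eq:OA}.

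Suppose that an odd prime $p$ divides the determinant of an integral lattice $M$ exactly once. Then $M\otimes\Z_p$ is the sum of a unimodular lattice and $\langle pu\rangle$, with $u$ a unit. Put $\delta_p(M)=\left(\frac up\right)$. This sign, the rank and the determinant determine $M\otimes\Z_p$.

\begin{Lemma}\label{Lem:Mp}
There is a positive definite integral lattice $M$ of determinant $p$ with $\delta_p(M)=-1$, of rank $2$ if $p\equiv1\bmod4$ and of rank $3$ if $p\equiv3\bmod4$.
\end{Lemma}

\emph{Proof:}
Choose a prime $q\equiv3\bmod8$ with $\left(\frac qp\right)=-1$. By quadratic reciprocity we can solve $qc-b^2=p$ in the first case and $qc-2b^2=p$ in the second. Take
\[
M=\begin{pmatrix}q&b\\b&c\end{pmatrix},\qquad\text{respectively}\qquad
M=\begin{pmatrix}2&1&0\\1&\frac{q+1}2&b\\0&b&c\end{pmatrix}.
\]
These diagonalize over $\Z_p$ as $\langle q,p/q\rangle$ and $\langle2,q/2,p/q\rangle$. \qed

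For each odd $p\mid d$, let $M_p$ be either $\langle p\rangle$ or the lattice of Lemma \ref{Lem:Mp}, chosen so that the rescaled lattice $M_p[-2]$ has $\delta_p(M_p[-2])=\delta_p(\NS(S))$. Let $r_p$ be its rank. If the quadratic form of $S$ represents an integer $a$ prime to $p$, then $T(S)\otimes\Z_p\cong\langle2a,|d|/2a\rangle$. Since $\delta_p(\NS(S))=\left(\frac{-1}p\right)\delta_p(T(S))$, we find
\begin{equation}\label{eq:genus}
r_p=1\quad\Longleftrightarrow\quad\left(\frac ap\right)=\left(\frac{|d|/p}p\right).
\end{equation}
Put $e=0$ if $d$ is odd, $e=1$ if $8\mid d$, and $e=2$ if $4\,\|\,d$. Finally put $r(S)=e+\sum_p r_p$.

\begin{Proposition}\label{Prop:lattice}
If $r(S)\leq19$, then there is a subgroup $\Gamma\cong(\Z/2)^t$ of $O(\NS(S))$ which preserves the ample cone, fixes a class $D$ with $D^2=2$, and maps isomorphically onto $O(A)$.
\end{Proposition}

\emph{Proof:}
Let $m$ be the odd part of $|d|$, and let $D$ generate the first summand of
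\[
R=\langle2\rangle\oplus\bigoplus_{p\mid m}M_p[-2]\oplus\langle-2\rangle^{19-r(S)} .
\]
Then $R^\vee/R\cong(\Z/2)^{20-e}\times\Z/m$. The quadratic spaces $(R\oplus\langle-1\rangle^e)\otimes\Q$ and $\NS(S)\otimes\Q$ both have signature $(1,19)$ and determinant $d$ modulo squares. They are isometric at every odd prime, by the choice of the $M_p$. By Hilbert reciprocity they are isometric at 2, and hence over $\Q$.

As $d$ is fundamental, $T(S)$ has no proper even overlattice. So $A$ has no nonzero isotropic element, and $\NS(S)$ is a maximal even lattice. The maximal even lattices in a quadratic space form one genus \cite[91:2]{OM}. The genus of $\NS(S)$ has one class, since the lattice is indefinite of rank 20 and $A$ has at most two generators \cite[Cor.~1.13.3]{Nik}. Thus every maximal even lattice in $(R\oplus\langle-1\rangle^e)\otimes\Q$ is isometric to $\NS(S)$. We construct one, $N$, with many involutions.

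For $p\mid m$, let $s_p$ act as $-1$ on $M_p[-2]$ and trivially on the other summands. It acts trivially on the 2-part of $R^\vee/R$. Every integral overlattice of $R$ has index a power of 2, so it is preserved by $s_p$.

If $d$ is odd, let $N$ be any maximal even overlattice of $R$.

If $d$ is even, let $M$ be a maximal integral overlattice of $R$. The 2-part of $M^\vee/M$ is killed by 2, so $x\mapsto x^2\in\frac12\Z/\Z$ is additive on it. This map is injective by maximality. So $|\det M|$ is $m$ or $2m$, and its square class shows that it equals $|d|/4$. Let $N$ be the even sublattice of $M\oplus\langle-1\rangle^e$. It has index two, so $|\det N|=|d|$, and therefore $N$ is maximal even. Let $s_2$ be the reflection in a generator $u$ of one summand $\langle-1\rangle$. It preserves $N$. The vector $2u$ is primitive in $N$, and for $x\in N^\vee$ we have $s_2(x)=x+(x,2u)u$. Hence $s_2$ is nontrivial on $N^\vee/N$, but trivial on its odd part.

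In both cases the $s_p$, $p\mid d$, are commuting involutions of $N$ fixing $D$. For odd $p$, the involution $s_p$ is $-1$ on the $p$-part of $N^\vee/N$ and trivial on the other odd parts. So they generate a group $\Gamma_0\cong(\Z/2)^t$ which injects into $O(N^\vee/N)$. It surjects by \eqref{eq:OA}.

Let $W$ be the group generated by the reflections in the $(-2)$-classes of $\NS(S)$. It acts trivially on $A$, and the nef cone is a strict fundamental domain for its action on the positive cone \cite[Ch.~8]{Huy}. Identify $N$ with $\NS(S)$ so that $D$ is nef. The isometries preserving the positive cone form a semidirect product $W\rtimes\mathcal P$, where $\mathcal P$ is the stabilizer of the ample cone. Let $\Gamma$ be the projection of $\Gamma_0$ to $\mathcal P$. It has the same action on $A$. For $\gamma\in\Gamma$, the class $\gamma(D)$ is nef and $W$-equivalent to $D$, so it equals $D$. \qed

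\subsection{Models}

\begin{Proposition}\label{Prop:descent}
Assume that $r(S)\leq19$, and that $S^\sigma\cong S$ for all $\sigma\in G_F$. Then $S$ has a model over $F$ with an involution $\iota$, defined over $F$, which acts as $-1$ on $H^{2,0}$ and fixes a nonempty smooth curve.
\end{Proposition}

\emph{Proof:}
Let $\mathcal G$ be the group of automorphisms of the scheme $S$ which are semilinear over an element of $G_F$. By assumption there is an exact sequence
\[
1\to\Aut(S)\to\mathcal G\to G_F\to1 .
\]
The action on $\NS(S)$ gives a homomorphism $\rho\colon\mathcal G\to\mathcal P$. Since $d<-4$, the only Hodge isometries of $T(S)$ are $\pm1$, and they act differently on $A$. By the Torelli theorem \cite[Ch.~7]{Huy}, $\rho$ therefore identifies $\Aut(S)$ with the group of elements of $\mathcal P$ acting as $\pm1$ on $A$.

Take $\Gamma$ from Proposition \ref{Prop:lattice}. Let $\iota\in\Aut(S)$ correspond to the element of $\Gamma$ acting as $-1$ on $A$. Choose a complement $\Gamma=\Gamma'\times\langle\rho(\iota)\rangle$, and put $\mathcal G'=\rho^{-1}(\Gamma')$. Then $\mathcal G'\cap\Aut(S)=1$. Given $\phi\in\mathcal G$, there is $\gamma\in\Gamma'$ such that $\gamma\rho(\phi)^{-1}$ acts as $\pm1$ on $A$. This element is $\rho(g)$ for some $g\in\Aut(S)$, and then $g\phi\in\mathcal G'$. So $\mathcal G'\to G_F$ is an isomorphism.

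Choose a model of $S$ over a finite extension of $F$ whose Galois group acts trivially on $\NS(S)$. The semilinear automorphisms given by this model lie in $\ker\rho\subseteq\mathcal G'$. Hence $\mathcal G'$ is a continuous descent datum. It is effective because $S$ is projective. For $\phi\in\mathcal G'$, the automorphisms $\phi\iota\phi^{-1}$ and $\iota$ have the same image in the abelian group $\Gamma$. So they are equal, and $\iota$ descends.

As $\iota$ is $-1$ on $T(S)$, its fixed locus is a smooth curve or empty. If it were empty, $D$ would descend to the Enriques surface $S/\iota$, and $D^2$ would be divisible by 4. \qed

\begin{Lemma}\label{Lem:count}
If $t\leq6$, then $r(S_x)\leq19$ for all $x\in C$. If $t\leq18$, then $r(S_x)\leq19$ for some $x\in C$.
\end{Lemma}

\emph{Proof:}
The first claim follows from $r(S_x)\leq3t$. For the second, recall that the $t$ genus characters of $C$ satisfy only one relation, namely that their product is trivial. If $d$ is even, then by \eqref{eq:genus} we can arrange that $r_p=1$ for all odd $p$. This gives $r(S_x)\leq(t-1)+2\leq19$.

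If $d$ is odd, we can arrange that $r_p=1$ for all $p$ except one of our choice. If we can choose this prime $\equiv1\bmod4$, then $r(S_x)\leq t+1\leq19$. Otherwise all prime factors of $d$ are $\equiv3\bmod4$. As $d\equiv1\bmod4$ is negative, $t$ is then odd. So $t\leq17$ and $r(S_x)\leq t+2\leq19$. \qed

\section{Weil restrictions}\label{s:Weil}

By a \emph{Calabi--Yau pair} we mean a smooth Calabi--Yau variety with an involution whose fixed locus is a nonempty smooth divisor. The involution then acts as $-1$ on the volume form. Examples are elliptic curves with $-1$ and the surfaces of Proposition \ref{Prop:descent}. The construction below goes back to Borcea \cite{Bor} and Voisin \cite{Voi}. It was iterated in \cite{CH} and combined with Weil restriction of elliptic curves in \cite{CS}.

Let $k$ be a number field and $k'$ a finite \'etale $k$-algebra. Let $Y$ be a Calabi--Yau pair over $k'$, meaning one pair over each factor of $k'$. Put $I=\Hom_k(k',\Qbar)$. Over $\Qbar$, the Weil restriction $P=\Res_{k'/k}Y$ becomes the product of the conjugates $Y_a$, $a\in I$, with involutions $\iota_a$. The group $G$ of products of an even number of the $\iota_a$ is Galois stable. So
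\[
X_0=P/G
\]
is defined over $k$, and so is the involution $\iota$ which any $\iota_a$ induces on it.

\begin{Lemma}\label{Lem:X0}
The variety $X_0$ is Calabi--Yau, and $\iota$ acts as $-1$ on its volume form. We have $V(X_0)=V(P)$. If all $Y_a$ are elliptic curves or K3 surfaces and $\dim X_0\geq2$, then $X_0(\C)$ and its resolutions are simply connected.
\end{Lemma}

\emph{Proof:}
The group $G$ acts freely in codimension one and preserves the volume form of $P$. So the canonical sheaf of $X_0$ is trivial. The space $H^*(P,\OO_P)$ has a basis indexed by the subsets of $I$, and only $\emptyset$ and $I$ give $G$-invariant vectors. This proves the first two assertions.

For the last we may assume $|I|\geq2$. On the universal cover of $P(\C)$, the group of all lifts of $G$ is generated by those lifts of the $\iota_a\iota_b$ which move only the factors $a$ and $b$. Each of these has a fixed point. So $X_0(\C)$ is simply connected by \cite{Arm}. Resolving quotient singularities does not change the fundamental group \cite[Thm.~7.8]{Kol}. \qed

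The resolution in \cite{CH} depends on an ordering of the factors. We use instead the standard triangulation of a dilated simplex by alcoves (cf.~\cite{LP}), which has dihedral symmetry. This is exactly the symmetry of a class field with cyclic class group.

\begin{Proposition}\label{Prop:res}
Suppose that $I$ can be identified with $\Z/m$ so that $G_k$ acts by maps $a\mapsto\pm a+b$. Then $X_0$ has a projective crepant resolution $X$ over $k$ to which $\iota$ lifts. In particular $X$ is a smooth Calabi--Yau variety. If $m=2$, then $(X,\iota)$ is again a Calabi--Yau pair.
\end{Proposition}

\emph{Proof:}
We may assume $m\geq2$. Over $\Qbar$, the variety $X_0$ is a double cover of the smooth variety $Q=\prod_aY_a/\iota_a$. It is branched along $\sum_aB_a$, where $B_a$ is the pull-back of the branch divisor of the $a$-th factor. For $J\subset I$ put $B_J=\sum_{a\in J}B_a$. Call $J$ an \emph{arc} if it is a nonempty proper subset of the form $\{a,a+1,\dots,b\}$. The set of arcs is stable under $G_k$. So the ideal sheaf
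\[
\mathcal J=\prod_{J\text{ an arc}}\bigl(\OO_Q(-B_J)+\OO_Q(-B_{I\setminus J})\bigr)
\]
descends to $k$. Let $X$ be the normalized blow-up of $X_0$ in the pull-back of $\mathcal J$. It is projective over $k$, and $\iota$ lifts to it.

Smoothness and crepancy can be checked locally in the analytic topology. Local equations $z_a$ of the $B_a$ can be chosen to define a submersion from $Q$ to $\C^m$. Then $X_0$ is locally the pull-back of the toric variety
\[
Z\colon\quad w^2=z_1\cdots z_m ,
\]
and $\mathcal J$ is the pull-back of a monomial ideal. So it suffices to treat $Z$.

The variety $Z$ belongs to the positive orthant in the lattice of those $x\in\Z^m$ for which $\nu(x)=\frac12\sum x_a$ is an integer. The volume form $w\bigwedge dz_a/z_a$ has order $\nu(x)-1$ along the divisor of a primitive vector $x$. The normalized blow-up subdivides the orthant by the hyperplanes $\sum_{a\in J}x_a=\nu(x)$, one for each arc $J$.

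Put $y_0=0$ and $y_j=x_1+\dots+x_j$. Then $(y_1,\dots,y_{m-1},\nu)$ identifies the lattice with $\Z^m$. The slice $\nu=1$ of the orthant is the simplex
\[
0\leq y_1\leq\dots\leq y_{m-1}\leq2 .
\]
Up to complements, the arcs are the sets $\{i+1,\dots,j\}$ with $0\leq i<j\leq m-1$. They give the walls $y_j-y_i=1$. In the interior of the simplex we have $0<y_j-y_i<2$, and its facets lie in hyperplanes $y_j-y_i\in\{0,2\}$. So the cells of the subdivision are chambers of the full arrangement $y_j-y_i\in\Z$. Each such chamber is an integral translate of a simplex
\[
0\leq y_{\pi(1)}\leq\dots\leq y_{\pi(m-1)}\leq1
\]
for a permutation $\pi$, and is therefore unimodular. Thus every maximal cone is spanned by a lattice basis on which $\nu=1$. This says that $X$ is smooth and crepant.

For $m=2$ we have blown up $(z_1,z_2)$ in $w^2=z_1z_2$. One chart has coordinates $(z_2,w/z_2)$, and $\iota$ changes the sign of the second. The other chart is symmetric. So $\iota$ fixes a nonempty smooth divisor. \qed

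\section{Proof of Theorem \ref{thm}}\label{s:proof}

Let $F$ be totally real or CM, and let $f$ have weight 3 and rational eigenvalues. If $F$ is totally real, then $\varepsilon$ is odd at infinity, hence nontrivial. By Lemma \ref{Lem:neb} it therefore remains to realize $f$ when $\varepsilon\neq1$. By \eqref{eq:self} and Lemma \ref{Lem:CM} with $\chi=\varepsilon$, the form $f$ has CM by some $K\not\subseteq F$.

Suppose that $d=-3$ or $-4$. Let $E/\Q$ have CM by $\OO_K$, and let $\mu_K$ act on the first factor of $E\times E$. By Proposition \ref{Prop:twist}, $f$ is associated to $E'\times E$ for a twist $E'$ of $E$ over $F$. Hence it is associated to the Kummer surface of this product.

Now let $d<-4$. Lemma \ref{Lem:four} gives $C^4=1$. By Theorem \ref{Thm:EKN} and \eqref{Z}, $K$ is one of the 268 fields, so $t\leq6$. This is the only use of \eqref{Z} in the proof.

The group $G_{FK}$ maps into $C[2]$. By Theorem \ref{Thm:conj} it fixes the isomorphism class of every $S_x$. The other coset of $G_F$ acts on these classes by $x\mapsto c^2x^{-1}$ for some $c\in C$. So $S_c^\sigma\cong S_c$ for all $\sigma\in G_F$. If $F$ is totally real, this coset contains complex conjugation, and we may take $c=1$.

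By Lemma \ref{Lem:count} and Proposition \ref{Prop:descent}, $S_c$ has a model over $F$ with an involution acting as $-1$ on $H^{2,0}$. By Proposition \ref{Prop:twist}, a quadratic twist of this model is associated to $f$. Over totally real fields we have used one complex surface for each of the 268 fields $K$. \qed

\begin{Remark}
No shorter list would do. If $C=1$, there is a classical newform of weight 3 with rational eigenvalues and CM by $K$. If $C\neq1$ and $C^4=1$, then $H_2$ is a CM field, so Example \ref{Ex:can} provides a Hilbert newform with CM by $K$. A singular K3 surface determines its field $K$.
\end{Remark}

\section{Proof of Theorem \ref{thm2} and Corollary \ref{cor}}\label{s:proof2}

If $d=-3$ or $-4$, then as above $f$ is associated to $E'\times E^{n-1}$ for elliptic curves $E,E'$ over $\Q$. We apply Proposition \ref{Prop:res} $n-1$ times with $k'=\Q\times\Q$. By Lemma \ref{Lem:X0} the result is a smooth Calabi--Yau $n$-fold associated to $f$, simply connected if $n\geq2$.

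Let $d<-4$. We first choose a Calabi--Yau pair $Y$ of type $K$ over a number field $k'$.

In case (a), let $Y$ be an elliptic curve with CM by $\OO_K$ over $k'=\Q(j(Y))$. The embeddings of $k'$ are indexed by $I=C$.

In case (b), choose $x$ with $r(S_x)\leq19$ by Lemma \ref{Lem:count}. Let $k'$ be the fixed field of $\{\sigma\in G_\Q: S_x^\sigma\cong S_x\}$, and let $Y$ be the model of $S_x$ over $k'$ given by Proposition \ref{Prop:descent}. By Theorem \ref{Thm:conj}, the embeddings of $k'$ are indexed by the coset $I=xC^2$.

In both cases $G_\Q$ acts on $I$ by maps $y\mapsto cy^{\pm1}$, and by hypothesis $n=s\,|I|\dim Y$ for an integer $s$. Form $X_0$ from $s$ copies of $Y$, over the $\Q$-algebra $(k')^s$. By Lemma \ref{Lem:X0} it is a Calabi--Yau $n$-fold over $\Q$ with quotient singularities, simply connected if $n\geq2$. An $\iota$-equivariant resolution of $X_0$ is of type $K$. Applying Proposition \ref{Prop:twist} to it, we see that $f$ is associated to a quadratic twist of $X_0$.

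Now assume that the quotient $C'$ of $C$ by its Sylow 2-subgroup is cyclic. The map $I\to C'$ is surjective and Galois equivariant. It corresponds to a subfield $k\subseteq k'$ whose embeddings are indexed by $C'$. The image of $G_\Q$ in the permutations of $I$ has order dividing $2|C|$, and the image of $G_k$ has index $|C'|$ in it. So the latter is a 2-group, and $k'/k$ is a tower of quadratic extensions.

We apply Proposition \ref{Prop:res} with $m=2$ repeatedly: first to combine the $s$ copies of $Y$ over $k'$, and then along this tower. The result is a Calabi--Yau pair over $k$. The Galois action on $C'$ is dihedral, so we may apply the proposition once more, to $k/\Q$. This gives a smooth Calabi--Yau $n$-fold $X$ over $\Q$ with an involution acting as $-1$ on $H^{n,0}$. It is birational to $X_0$, hence of type $K$, and simply connected if $n\geq2$. By Proposition \ref{Prop:twist}, a quadratic twist of $X$ is associated to $f$. This proves Theorem \ref{thm2}. \qed

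For Corollary \ref{cor}, let $C^2$ be cyclic. Then the odd part of $C$ is cyclic. If $|C|$ is odd, then $C$ has exponent $|C|$. If $|C|$ is even, it has exponent $2|C^2|$. By \eqref{eq:ideal} the exponent divides $n$. So (a) or (b) holds when $t\leq18$.

Finally suppose that $t\geq19$. Then $|d|\geq1.5\cdot10^{25}\cdot71^{t-19}$. By \eqref{Z}, Tatuzawa's estimate \cite[\S3]{EKN} applies without exception and gives
\[
|C|>\frac{0.655}{\pi\exp(1)}\cdot\frac{\sqrt{|d|}}{\log|d|}.
\]
For $t=19$ this yields $n\geq2|C^2|=|C|/2^{t-2}>39000$. Each further prime more than doubles the lower bound for $|C|$, so the same inequality holds for all $t\geq19$. \qed

\end{document}
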